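\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\lh}{L^2_h(\Omega)}
\newcommand{\tdist}{\widetilde{\operatorname{dist}}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[On Dinew's completeness criterion]{On Dinew's completeness criterion
for the Kobayashi--Fuks metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36, 32A25; Secondary 32F45}
\keywords{Bergman metric, Kobayashi--Fuks metric, completeness,
orthogonal projection, hyperconvex domain}

\begin{abstract}
We give a short proof of Dinew's criterion for the completeness of the
Kobayashi--Fuks metric of a bounded domain. It rests on a Lipschitz estimate
for a family of orthogonal projections in the Bergman space. We also show that
the hypothesis of the criterion follows from B\l ocki's condition for Bergman
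completeness. This recovers completeness on hyperconvex domains.
\end{abstract}
\maketitle

Let $\Omega\subset\C^n$ be a bounded domain, $\lh$ its space of
square-integrable holomorphic functions, and $K=K(z,z)$ its Bergman kernel on
the diagonal. We write $\partial_i=\partial/\partial z_i$ and
$\bar\partial_j=\partial/\partial\bar z_j$. The Bergman metric
$T_{i\bar j}=\partial_i\bar\partial_j\log K$ has Ricci curvature less than
$n+1$ (see \cite{Ko}). Hence
\begin{equation}\label{metric}
\tilde T_{i\bar j}:=(n+1)T_{i\bar j}-Ric_{i\bar j}
=\partial_i\bar\partial_j\log\bigl(K^{n+1}\det T\bigr)
\end{equation}
is a K\"ahler metric, now called the Kobayashi--Fuks metric (see \cite{BK}).
The length of a vector $X\in\C^n$ at $z$ is
\[
\tilde\beta(z,X):=\Bigl(\sum_{i,j=1}^n\tilde T_{i\bar j}(z)X_i\bar X_j\Bigr)^{1/2},
\]
and $\tdist(z,w)$ is the infimum of the lengths of piecewise $\mathcal C^1$
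curves from $z$ to $w$ in $\Omega$. The metric is complete if every
$\tdist$-Cauchy sequence converges in $\Omega$.

Bounded hyperconvex domains, those with a bounded plurisubharmonic exhaustion
function, are Bergman complete by the work of B\l ocki and Pflug \cite{BP} and
of Herbort \cite{He}. Dinew \cite{Di} found a criterion for the completeness of
$\tilde T_{i\bar j}$ and verified it on these domains. As explained in
\cite{Di}, neither metric need dominate a positive multiple of the other, so a
pointwise comparison is not available. Our purpose is to prove both of Dinew's
results more simply.

\section{The criteria and the results}

The notation $z_s\to\partial\Omega$ will mean that $\{z_s\}$ is a sequence in
$\Omega$ with a Euclidean limit in $\partial\Omega$. Kobayashi \cite{Ko} proved
that the Bergman metric is complete if
\begin{equation}\label{K}\tag{K}
\liminf_{s\to\infty}\frac{|f(z_s)|^2}{K(z_s,z_s)}=0
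\quad\text{whenever } f\in\lh,\ z_s\to\partial\Omega.
\end{equation}
B\l ocki \cite{B1} observed that it suffices to assume
\begin{equation}\label{B}\tag{B}
\liminf_{s\to\infty}\frac{|f(z_s)|^2}{K(z_s,z_s)}<\|f\|^2
\quad\text{whenever } 0\neq f\in\lh,\ z_s\to\partial\Omega.
\end{equation}
Let $\partial_0$ and $\bar\partial_0$ denote the identity. For a tuple
$F=(f_0,\dots,f_n)$ in $\lh$ put
\[
R_F:=\frac{\bigl|\det(\partial_if_j)_{i,j=0}^n\bigr|^2}{K^{n+1}\det T}.
\]
The main theorem is \cite[Theorem 1.3]{Di}. It is stated there with limits
along subsequences, which is equivalent to the use of $\liminf$ below.

\begin{theorem}[Dinew]\label{main}
Let $\Omega\subset\C^n$ be a bounded domain. Suppose that
\begin{equation}\label{D}\tag{D}
\liminf_{s\to\infty}R_F(z_s)<\det\bigl(\langle f_j,f_i\rangle\bigr)_{i,j=0}^n
\end{equation}
whenever $f_0,\dots,f_n\in\lh$ are linearly independent and
$z_s\to\partial\Omega$. Then $\tilde T_{i\bar j}$ is complete.
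\end{theorem}

The proof in \cite{Di}, the only earlier one we know of, maps $\Omega$ into the
projectivization of the $(n+1)$-st exterior power of the dual of $\lh$. It needs
completed exterior powers of Hilbert spaces and their duals, and the
completeness of the Fubini--Study metric in infinite dimensions. To recover
functions $f_0,\dots,f_n$ from a limit point, it also needs the Pl\"ucker
relations in infinite dimensions.

We keep Kobayashi's strategy of sending a Cauchy sequence into a complete
space, and Dinew's use of the functionals $f\mapsto\partial_if(z)$. Our complete
space, however, is just the space of bounded operators on $\lh$, and $z$ is sent
to an orthogonal projection of rank $n+1$. A norm limit of such projections is
again one, and a basis of its range gives $f_0,\dots,f_n$. None of the tools
listed above is needed.

The same projections show that the new criterion applies wherever the older
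ones do. We have not found this statement in the literature.

\begin{theorem}\label{compare}
A bounded domain satisfying \eqref{B}, in particular one satisfying \eqref{K},
satisfies the hypothesis of Theorem \ref{main}.
\end{theorem}

Since \eqref{K} is classical for hyperconvex domains, we obtain
\cite[Theorem 1.4]{Di}.

\begin{theorem}[Dinew]\label{hyper}
The metric $\tilde T_{i\bar j}$ of a bounded hyperconvex domain is complete.
\end{theorem}

This route avoids two further ingredients of \cite{Di}: an extremal formula for
$K^{n+1}\det T$, and the interpolation of first derivatives with $L^2$ bounds.

\section{Orthogonal projections in Hilbert spaces}

Let $H$ be a complex Hilbert space and $A:H\to\C^m$ a bounded linear
surjection. Then the matrix $AA^*$ is positive definite, and
\[
P_A:=A^*(AA^*)^{-1}A
\]
is the orthogonal projection onto $A^*\C^m=(\ker A)^\perp$. It has rank $m$ and
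depends only on $\ker A$. Operators are always measured in the operator norm.

The next lemma is a weak form of the known formula for the curvature of a
holomorphic subbundle in terms of its projection; see Kwon and Treil
\cite[Remark 0.3]{KT}. We prove it by the usual normalization of a holomorphic
frame (compare \cite{CD}).

\begin{lemma}\label{derivative}
Let $A(\lambda):H\to\C^m$ be bounded surjections depending holomorphically on
$\lambda$ near $0\in\C$. Then, with $t$ real,
\[
\Bigl\|\frac{d}{dt}P_{A(t)}\Big|_{t=0}\Bigr\|^2\le
4\,\frac{\partial^2}{\partial\lambda\,\partial\bar\lambda}
\log\det\bigl(A(\lambda)A(\lambda)^*\bigr)\Big|_{\lambda=0}.
\]
\end{lemma}

\begin{proof}
If $C(\lambda)$ is an invertible holomorphic $m\times m$ matrix, replacing $A$
by $CA$ changes neither side, because $\ker CA=\ker A$ and $\log|\det C|^2$ is
harmonic. Taking $C(\lambda)=(A(0)A(0)^*)^{1/2}(A(\lambda)A(0)^*)^{-1}$, we may
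assume that $A(\lambda)A(0)^*=I$ for all small $\lambda$.

Write $A=A_0+\lambda B+O(|\lambda|^2)$. Since $A_0A_0^*=I$ and
$(A-A_0)A_0^*=0$,
\[
AA^*=I+(A-A_0)(A-A_0)^*=I+|\lambda|^2BB^*+O(|\lambda|^3).
\]
So the right-hand side of the claimed inequality is $4\tr BB^*$. Also
$P_A=A^*A+O(|\lambda|^2)$ and $\|A_0\|=1$, so the left-hand side is
\[
\|A_0^*B+B^*A_0\|^2\le4\|B\|^2\le4\tr BB^*.\qedhere
\]
\end{proof}

\section{The construction}

For $z\in\Omega$ define
\[
J(z):\lh\to\C^{n+1},\qquad
J(z)f:=\bigl(f(z),\partial_1f(z),\dots,\partial_nf(z)\bigr).
\]
The Cauchy estimates show that $J(z)$ is bounded and holomorphic in $z$ with
respect to the operator norm. It is surjective because $\lh$ contains the affine
functions. Thus
\[
P(z):=P_{J(z)}
\]
is a smooth family of orthogonal projections of rank $n+1$.

By the reproducing property, $J(z)^*$ maps the standard basis $e_0,\dots,e_n$ to
$K(\cdot,z)$ and its derivatives in $\bar z_1,\dots,\bar z_n$. Hence
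$JJ^*=(\partial_i\bar\partial_jK)_{i,j=0}^n$. For $i\ge1$, subtracting
$\partial_iK/K$ times row $0$ from row $i$ turns the latter into
$(0,KT_{i\bar1},\dots,KT_{i\bar n})$. This gives the familiar identity
\begin{equation}\label{det}
\det JJ^*=K^{n+1}\det T.
\end{equation}

We regard a tuple $F=(f_0,\dots,f_n)$ as the operator $F:\C^{n+1}\to\lh$ with
$Fe_j=f_j$. Then $JF=(\partial_if_j)$, and the right-hand side of \eqref{D} is
$\det F^*F$.

\begin{lemma}\label{properties}
For all $z,w\in\Omega$ and every tuple $F$,
\begin{gather}
\|P(z)-P(w)\|\le2\,\tdist(z,w),\label{lip}\\
R_F(z)=\det\bigl(F^*P(z)F\bigr).\label{ratio}
\end{gather}
\end{lemma}

\begin{proof}
Apply Lemma \ref{derivative} to $A(\lambda)=J(z+\lambda X)$. By \eqref{metric}
and \eqref{det}, the derivative of $P$ at $z$ in the direction $X$ has norm at
most $2\tilde\beta(z,X)$. Integration along curves gives \eqref{lip}. For
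\eqref{ratio}, take determinants in the product of square matrices
$F^*PF=(JF)^*(JJ^*)^{-1}(JF)$ and use \eqref{det}.
\end{proof}

\section{Proofs of the theorems and a remark on open problems}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\{z_s\}$ is a $\tdist$-Cauchy sequence that does not converge. It
has no Euclidean accumulation point in $\Omega$, so after passing to a
subsequence $z_s\to\partial\Omega$. By \eqref{lip}, $P(z_s)$ converges in norm
to an operator $Q$, and $Q=Q^*=Q^2$. Once $\|P(z_s)-Q\|<1$, each of these two
projections is injective on the range of the other, so $Q$ has rank $n+1$. Let
$F=(f_0,\dots,f_n)$ be a basis of its range. Then $QF=F$, and \eqref{ratio}
gives
\[
R_F(z_s)=\det\bigl(F^*P(z_s)F\bigr)\longrightarrow\det(F^*QF)=\det F^*F,
\]
contrary to \eqref{D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Replacing $F$ by $FC$, with $C$ an invertible constant matrix, multiplies both
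sides of \eqref{D} by $|\det C|^2$. So we may assume that $F^*F=I$, and then
$\|F^*\|=1$.

The unit vector $k_z:=K(\cdot,z)/\sqrt{K(z,z)}$ lies in the range of $P(z)$.
Extend it to an orthonormal basis $U=(k_z,u_1,\dots,u_n)$ of that range, so that
$P(z)=UU^*$. The columns of the matrix $F^*U$ have length at most $1$, and the
first is $F^*k_z$. By \eqref{ratio} and Hadamard's inequality,
\begin{equation}\label{hadamard}
R_F(z)=|\det F^*U|^2\le|F^*k_z|^2=\sum_{j=0}^n\frac{|f_j(z)|^2}{K(z,z)}.
\end{equation}
If \eqref{D} fails for some $z_s\to\partial\Omega$, it follows that
$|F^*k_{z_s}|\to1$. Along a subsequence, $F^*k_{z_s}$ tends to a unit vector
$c\in\C^{n+1}$. Then $f:=Fc$ has norm $1$, and along this subsequence
\[
\frac{|f(z_s)|^2}{K(z_s,z_s)}=|\langle Fc,k_{z_s}\rangle|^2
=|\langle c,F^*k_{z_s}\rangle|^2\longrightarrow1,
\]
contrary to \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
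Bounded hyperconvex domains satisfy \eqref{K} by \cite{BP,He}, so Theorems
\ref{compare} and \ref{main} apply.
\end{proof}

To show exactly what this last citation involves, we recall the standard
argument for \eqref{K}, which comes from \cite{Ch,BP,He}. Let $G_z<0$ be the
pluricomplex Green function of $\Omega$ with pole at $z$. It is
plurisubharmonic, and $G_z=\log|\cdot-z|+O(1)$. Two known results are used.
\begin{enumerate}
\item[(a)] If $\Omega$ is bounded and hyperconvex, the volume of $\{G_z<-1\}$
tends to $0$ as $z\to\partial\Omega$ (see \cite{BP,He}). This is also quoted in
\cite{Di}.
\item[(b)] H\"ormander's estimate \cite{Ho}, in the form for non-smooth weights
given in \cite{B1,B2}. Let $\Omega$ be pseudoconvex, $\varphi$ plurisubharmonic,
and $\alpha$ a $\bar\partial$-closed $(0,1)$-form in $L^2_{loc}$. If
$i\bar\alpha\wedge\alpha\le h\,i\partial\bar\partial\varphi$ with
$0\le h\in L^\infty_{loc}$, then $\bar\partial u=\alpha$ has a solution with
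$\int_\Omega|u|^2e^{-\varphi}\le\int_\Omega he^{-\varphi}$.
\end{enumerate}
Take a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-3]$,
$\chi=0$ on $[-1,\infty)$ and $|\chi'|\le1$. Given $f\in\lh$, apply (b) with
\[
\varphi=2nG_z+e^{G_z},\qquad \alpha=\bar\partial\bigl(f\chi(G_z)\bigr),\qquad
h=|f|^2\chi'(G_z)^2e^{-G_z}.
\]
We get $\int_\Omega|u|^2e^{-\varphi}\le e^{6n+3}\int_{\{G_z<-1\}}|f|^2$. Near
$z$ the function $u$ is holomorphic and $e^{-\varphi}$ is not integrable, so
$u(z)=0$. Hence $g:=f\chi(G_z)-u$ is holomorphic with $g(z)=f(z)$. Since
$\varphi\le1$,
\[
\frac{|f(z)|^2}{K(z,z)}\le\|g\|^2\le(1+e^{3n+2})^2\int_{\{G_z<-1\}}|f|^2.
\]
By (a) this tends to $0$ as $z\to\partial\Omega$, which gives \eqref{K}.
Together with \eqref{hadamard}, it also recovers the sharper fact proved in
\cite{Di} that $R_F\to0$ at the boundary of a bounded hyperconvex domain.

Dinew \cite{Di} asks whether one of $T_{i\bar j}$, $\tilde T_{i\bar j}$ can be
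complete without the other, and recalls the question from \cite{B1} whether
\eqref{B} is necessary for Bergman completeness. We do not settle these
questions, but Theorem \ref{compare} connects them: a Bergman complete domain on
which $\tilde T_{i\bar j}$ is incomplete would show that \eqref{B} is not
necessary.

\end{document}
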